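\documentclass[preprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Universal Predictors of Linear Response in Spatially Extended Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Surrogate response theory predicts the response of one observable from the past
response of others, without knowledge of the time pattern of the forcing. The
surrogate response functions may fail to be causal, and existing work measures
this failure numerically for given predictors. We prove that it can always be
removed by choosing the predictors. For a deterministic or stochastic system with
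$N$ independent forcings, we construct $N$ observables that predict all the others
exactly and causally. We only require the Green functions involved, and their time
derivatives, to be integrable. Fewer than $N$ predictors never suffice, an open set
of $N$-tuples fails, and almost every $(N+1)$-tuple from a sufficiently rich family
succeeds. In the locally forced Lorenz '96 model, exponential decay of one Green
function implies that a single local polynomial is a universal predictor, with a
range independent of the size of the lattice. For the stochastic model no decay
assumption is needed, and the result extends beyond the linear approximation: under
small forcings, the history of the mean of one observable determines the whole
time-dependent statistical state.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Elements of Response Theory}

Linear response theory expresses the change in the mean of an observable as the
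convolution of the forcing with a Green function. Near equilibrium this function is
a correlation of spontaneous fluctuations \cite{Kubo}. Far from equilibrium the
invariant measure may be singular and this interpretation is lost, but the Green
function is still an average over the unperturbed state \cite{Ruelle}. In both cases
it vanishes at negative times, so the past of the forcing determines the response.

\subsection*{Predictors and Predictands}

Often the time pattern of the forcing is unknown and only the response of a few
observables is recorded. Lucarini \cite{L18} proposed using $N$ such
\emph{predictors} in place of $N$ forcings, and derived surrogate response functions
linking them to any \emph{predictand}. These functions need not be causal. The
obstruction comes from complex zeros of the susceptibility of the predictors.

Tomasini and Lucarini \cite{TL} introduced the predictability index (PI), the
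$L^1$ weight of the non-causal part of the surrogate response function relative to
the rest. They used it to rank local variables of the Lorenz '96 (L96) model in
simulations. The forced variable had a negligible non-causal part for the
predictands they tested. For another variable, adding a second forcing and a second
predictor lowered the PI from $0.58$ to $0.0063$. More recently, Ragone and Lucarini
\cite{RL} based a theory of emergent constraints in climate science on the same
relations. They found in a climate model that temporal coarse-graining improves
causality, and noted that a good predictor should be good for essentially every
predictand.

These works assess predictors that are given in advance. They leave open whether
exactly causal predictors exist in a general nonequilibrium system, how many are
needed, and whether they can be local.

\subsection*{This Paper}

We answer these questions. We call a set of predictors \emph{universal} if its
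surrogate response functions are causal and integrable for all predictands at once.
Its PI is then exactly zero.
\begin{enumerate}
\item For $N$ forcings there is a universal set of $N$ predictors, given by an
explicit finite formula (Theorem~\ref{t:main}). It can be built from any observables
that distinguish the forcings, however poor they are as predictors.
\item The number $N$ is optimal. Success with $N$ predictors requires a choice,
whereas success with $N+1$ is generic (Theorem~\ref{t:count}).
\item In the deterministic L96 model the $N$ predictors can be taken to be local
polynomials, uniformly in the size of the lattice, provided the Green function of
the starting observables decays exponentially (Theorem~\ref{t:local}).
\item In the stochastic L96 model all the assumptions hold, and the $N$ predictors
determine the full nonlinear response to small forcings (Theorem~\ref{t:nonlin}).
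\end{enumerate}

Several ingredients have classical precursors. At equilibrium, positivity of the
dissipation keeps the susceptibility of the observable conjugate to the forcing free
of zeros \cite{LL}. In control theory the zeros are known as non-minimum-phase zeros,
and they depend on the choice of sensor \cite{Bech}. For a finite-dimensional stable
linear system they can be avoided by choosing the output through a Lyapunov equation,
as in the positive-real lemma \cite{And}. Theorem~\ref{t:main} carries this idea to
the statistics of nonlinear systems. It needs no smooth invariant density and no
Hilbert space on which the dynamics is stable. The benefit of one extra output is
known for rational transfer functions \cite{AD}, and is related to the topological
stable rank of convolution algebras \cite{MS}. Theorem~\ref{t:count}(c) is a version
for non-rational susceptibilities in which only the observables are varied.
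Theorem~\ref{t:nonlin} is similar in spirit to the Runge--Gross theorem \cite{RG}.

Section~\ref{s:gen} contains the general theory, Section~\ref{s:l96} treats the L96
model, and Section~\ref{s:concl} gives the conclusions. Three appendices contain the
longer proofs.

\section{Surrogate Response Theory}\label{s:gen}

Consider the system
\begin{equation}\label{sde}
dX=\Big[f(X)+\sum_{l=1}^N e_l(t)G_l(X)\Big]dt+\sigma\,dW,\qquad \sigma\ge0,
\end{equation}
with a bounded time pattern $e:\R\to\R^N$. Let $\rho_0$ be an invariant probability
measure for $e=0$, with averages $\av{\cdot}_0$. Let
$S^t\Phi(x)=\mathbb E[\Phi(X_t)\mid X_0=x]$ be the unperturbed Koopman semigroup and
$L$ its generator. Write $\nabla_G\Phi$ for the row vector
$(G_1\cdot\nabla\Phi,\dots,G_N\cdot\nabla\Phi)$. The Green function and the linear
response of $\Phi$ are
\begin{equation}\label{green}
\Gamma_\Phi(t)=\av{\nabla_GS^t\Phi}_0,\qquad
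\delta\av{\Phi}(t)=\int_0^\infty\Gamma_\Phi(u)\,e(t-u)\,du .
\end{equation}
We fix a vector space of real observables, invariant under $S^t$, on which the first
formula makes sense. An example is the space of smooth functions when $\sigma=0$ and
$\rho_0$ has compact support. A column of $M$ observables has an $M\times N$ Green
function. In this section we use only the linearity of $\Phi\mapsto\Gamma_\Phi$ and
the consequence of the semigroup property
\begin{equation}\label{shift}
\Gamma_{S^u\Phi}(t)=\Gamma_\Phi(t+u).
\end{equation}

\subsection{Universal predictors}

We write $|\cdot|$ for the Euclidean norm and the associated matrix norm. Let $\W$ be
the Banach space of real, absolutely continuous functions on $[0,\infty)$, scalar or
matrix valued, with
$\|\Gamma\|_\W=\int_0^\infty(|\Gamma|+|\Gamma'|)\,dt<\infty$. An observable is
\emph{admissible} if $\Gamma_\Phi\in\W$.

A column $Z$ of admissible observables \emph{distinguishes the forcings} if
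$\Gamma_Z(\cdot)v\not\equiv0$ for every $v\neq0$. For $N=1$ this only says that $Z$
responds. If no such $Z$ exists, some combination of the forcings has no linear
effect on any admissible observable and can be dropped. We therefore assume that one
exists.

\begin{definition}
A column $\Psi$ of $M$ admissible observables is a \emph{universal predictor} if, for
every admissible $\Phi$, there is a kernel $H_\Phi=s_\Phi\,\delta(t)+K_\Phi(t)$, with
$K_\Phi$ integrable and zero for $t<0$, such that
\begin{equation}\label{surr}
\delta\av{\Phi}=H_\Phi*\delta\av{\Psi}\qquad\text{for every bounded }e .
\end{equation}
\end{definition}

For $M=N$ the $H_\Phi$ are the surrogate response functions of \cite{L18,TL}. Set
$\|H\|=|s|+\int|K|\,dt$. An error of size $\epsilon$ in the record of the predictors
then causes an error of at most $\|H_\Phi\|\epsilon$ in the prediction.

Let $\A$ be the algebra of transforms $s+\int_0^\infty \ee^{i\omega t}K(t)\,dt$ of
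such real kernels, with the same norm. Its elements are continuous on the compact set
$\HH=\{\operatorname{Im}\omega\ge0\}\cup\{\infty\}$, analytic in its interior, and
real on the imaginary axis. We use the half-line form of Wiener's lemma \cite{GRS}:
if $\Delta_1,\dots,\Delta_m\in\A$ have no common zero in $\HH$, then
$\sum_j g_j\Delta_j=1$ for some $g_j\in\A$. (The real case follows from the complex
one by taking real parts of the kernels.)

With $\chi_\Phi(\omega)=\int_0^\infty \ee^{i\omega t}\Gamma_\Phi(t)\,dt$, define the
normalised susceptibility
\begin{equation}\label{A}
A_\Phi(\omega)=(1-i\omega)\chi_\Phi(\omega)
=\Gamma_\Phi(0)+\int_0^\infty \ee^{i\omega t}(\Gamma_\Phi+\Gamma_\Phi')(t)\,dt .
\end{equation}
Its entries lie in $\A$, with $\|A_\Phi\|\le2\|\Gamma_\Phi\|_\W$ and
$A_\Phi(\infty)=\Gamma_\Phi(0)$.

\begin{lemma}\label{l:inv}
Let $A$ be an $M\times N$ matrix over $\A$ of rank $N$ at every point of $\HH$. Then
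$BA=I$ for some matrix $B$ over $\A$. Every $\tilde A$ with
$\|\tilde A-A\|\le1/(2\|B\|)$ has a left inverse of norm at most $2\|B\|$. If
$A=A_\Psi$, then $\Psi$ is universal and
$\|H_\Phi\|\le2\|B\|\,\|\Gamma_\Phi\|_\W$.
\end{lemma}

\begin{proof}
For each choice $\Pi_j$ of $N$ rows let $\Delta_j=\det(\Pi_jA)$. These minors have no
common zero, so $\sum g_j\Delta_j=1$, and we take
$B=\sum g_j\operatorname{adj}(\Pi_jA)\Pi_j$. The Neumann series gives the left inverse
$(B\tilde A)^{-1}B$ of $\tilde A$. Finally, $J_\Phi=A_\Phi B$ satisfies
$J_\Phi\chi_\Psi=\chi_\Phi$, so its kernel satisfies Eq.~\eqref{surr}.
\end{proof}

\subsection{Constructing the predictors}

\begin{theorem}\label{t:main}
Let $Z$ be any column of admissible observables that distinguishes the $N$ forcings.
For all sufficiently small $h>0$ and all sufficiently large $T$, the $N$ observables
\begin{equation}\label{psi}
\Psi=h\sum_{0<jh\le T}\big(1-\ee^{-jh}\big)\,\Gamma_Z(jh)^{\mathsf T}\,S^{jh}Z
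\end{equation}
form a universal predictor, and $A_\Psi$ is invertible at every point of $\HH$.
\end{theorem}

The function $S^uZ(x)$ is the forecast of $Z$ at lead time $u$, made from the present
state $x$ with the \emph{unperturbed} dynamics. It is an ordinary observable and
contains no information on the future forcing. Thus $\Psi$ is a weighted sum of free
forecasts, with weights supplied by the impulse experiment that measures $\Gamma_Z$.
The proof rests on a positivity identity.

\begin{lemma}\label{l:pos}
Let $\Gamma\in\W$ be a matrix with $N$ columns such that $\Gamma(\cdot)v\not\equiv0$
for all $v\ne0$. With $m(u)=1-\ee^{-u}$, put
\begin{equation}\label{star}
\Gamma_*(t)=\int_0^\infty m(u)\,\Gamma(u)^{\mathsf T}\Gamma(t+u)\,du .
\end{equation}
Then $\Gamma_*\in\W$, and the matrix $A_*$ associated with it by Eq.~\eqref{A} is
invertible at every point of $\HH$.
\end{lemma}

\begin{proof}
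As a $\W$-valued function of $u$, the integrand is continuous and has norm at most
$|\Gamma(u)|\,\|\Gamma\|_\W$. The integral therefore converges in $\W$.

Fix a finite $\omega\in\HH$ and $0\ne v\in\mathbb C^N$, and set
\[
g(u)=\Gamma(u)v,\qquad y(u)=\int_0^\infty \ee^{i\omega t}g(u+t)\,dt .
\]
Since $\Gamma$ is real, $g\not\equiv0$ also for complex $v$. The function $y$ is
bounded, tends to zero at infinity, and satisfies $y'=-i\omega y-g$. Hence
$y\not\equiv0$ and
\[
2\operatorname{Re}(g^\dagger y)=2\operatorname{Im}\omega\,|y|^2-(|y|^2)' .
\]
By Fubini's theorem, $v^\dagger\chi_*(\omega)v=\int_0^\infty m\,g^\dagger y\,du$.
Integrating by parts and using $m(0)=0$, we obtain
\begin{equation}\label{pos}
2\operatorname{Re}\,v^\dagger\chi_*(\omega)v
=\int_0^\infty\big(m'(u)+2m(u)\operatorname{Im}\omega\big)\,|y(u)|^2\,du>0 .
\end{equation}
So $\chi_*(\omega)$, and with it $A_*(\omega)$, is invertible. At infinity,
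$A_*(\infty)=\int_0^\infty m\,\Gamma^{\mathsf T}\Gamma\,du$ is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\Gamma=\Gamma_Z$. By Eq.~\eqref{shift}, $\Gamma_\Psi$ is a Riemann sum for the
integral \eqref{star}. For fixed $T_1\le T$, the terms with $jh\le T_1$ converge in
$\W$ to the integral over $[0,T_1]$ as $h\to0$. The remaining terms have total norm
at most
\[
\|\Gamma\|_\W\;h\sum_{jh>T_1}|\Gamma(jh)|
\le\|\Gamma\|_\W\int_{T_1}^\infty\big(|\Gamma|+h|\Gamma'|\big)\,dt .
\]
Therefore $\Gamma_\Psi\to\Gamma_*$ in $\W$ as $h\to0$ and $T\to\infty$.
Lemmas~\ref{l:pos} and~\ref{l:inv} complete the proof.
\end{proof}

With $m\equiv1$, Eq.~\eqref{star} would be the autocorrelation of $\Gamma$, which is
what the Lyapunov construction gives for linear systems. Real zeros of $\chi_Z$ could
then survive. The strictly increasing weight makes Eq.~\eqref{pos} strict on the real
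axis. This is what permits the truncation to a finite sum, and by Lemma~\ref{l:inv}
it also permits small errors in the weights.

As an example, take $\Gamma_Z(t)=(1-2t)\ee^{-t}$. Its susceptibility vanishes at
$\omega=i$. Equation~\eqref{star} gives $\Gamma_*(t)=(17+12t)\ee^{-t}/54$, and the zero
has moved to $\omega=-29i/17$, in the lower half-plane.

\subsection{How many predictors are needed}

\begin{theorem}\label{t:count}
Let $\mathcal O$ be a finite-dimensional space of admissible observables.
\begin{enumerate}
\item[(a)] A column $\Psi$ of admissible observables is universal if and only if
$A_\Psi$ has rank $N$ at every point of $\HH$. In particular, universality is an open
condition on $\Gamma_\Psi\in\W$, and the least size of a universal predictor is
exactly $N$.
\item[(b)] If the Green functions of the elements of $\mathcal O$ span a space of
dimension greater than $N$, then a nonempty open subset of $\mathcal O^N$ consists of
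predictors that are not universal.
\item[(c)] Suppose that $\mathcal O$ contains the components of a universal predictor,
and that $\int_0^\infty t|\Gamma_\Phi|\,dt<\infty$ for all $\Phi\in\mathcal O$. Then the
universal predictors form an open set of full Lebesgue measure in $\mathcal O^{N+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Sufficiency is Lemma~\ref{l:inv}. Conversely, let $\Psi$ be universal, and apply
the definition to the components of the predictor $\Psi^\circ$ of
Theorem~\ref{t:main}. This gives $A_{\Psi^\circ}=JA_\Psi$ for a matrix $J$ over $\A$.
The left side is invertible on $\HH$, so $A_\Psi$ has rank $N$.

(b) We may assume that some $\Psi\in\mathcal O^N$ is universal. Choose
$\Phi\in\mathcal O$ with $\Gamma_\Phi$ outside the span of the rows of $\Gamma_\Psi$.
Then the row $J=A_\Phi A_\Psi^{-1}$ is not constant. Replacing $\Phi$ by
$\Phi-J(\infty)\Psi$, we may assume $J(\infty)=0$. By analyticity $J(i\eta)\neq0$ for
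some $\eta>0$, so there is $u\in\R^N$ with $J(i\eta)u=-2$. Now
\[
\det A_{\Psi+u\Phi}=(1+Ju)\det A_\Psi ,
\]
and $\det A_\Psi$ has constant sign on the positive imaginary axis. The left side
therefore has opposite signs at $i\eta$ and at $\infty$. This persists for all nearby
$N$-tuples, and forces a zero in between.

Part (c) is proved in Appendix~\ref{a:gen}.
\end{proof}

A loss of rank at a finite $\omega_0\in\HH$ cannot be repaired by a better algorithm.
If $\chi_\Psi(\omega_0)v=0$, the forcing
$e(t)=\operatorname{Re}(v\,\ee^{-i\omega_0t})$ is bounded for $t\le0$ and leaves
$\delta\av\Psi$ identically zero up to time $0$. Yet $\Psi^\circ$ responds to it.

Theorem~\ref{t:count} also clarifies the improvement observed in \cite{TL} with two
forcings and two predictors. If Eq.~\eqref{surr} holds for all $(e_1,e_2)$, it holds
with the same kernels for $e_2=0$. An additional forcing can therefore never make a
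set of predictors universal. The gain comes from the additional predictor. In the
setting of (c), almost every pair is universal for one forcing, while by (b) this is
no longer true for two.

\section{The Lorenz '96 Model}\label{s:l96}

\subsection{Model formulation}

The L96 model \cite{Lorenz} on a ring of $D\ge4$ sites is
\begin{equation}\label{l96}
\dot x_j=f_j(x)=Q_j(x)-x_j+F,\qquad Q_j(x)=x_{j-1}(x_{j+1}-x_{j-2}),
\end{equation}
and satisfies $x\cdot Q(x)=0$. The \emph{local forcing} of \cite{TL} has $N=1$, with
$G$ the unit vector at a site $k$.

For this forcing a local universal pair is easy to find. Since
$\Gamma_{L\Phi}=\Gamma_\Phi'$ and $\Gamma_{x_k}(0)=1$, the momentum budget at site $k$
reads $(1-i\omega)\chi_{x_k}-\chi_{Q_k}=1$. Similar budgets for global observables
appear in \cite{LS}. If $x_k$ and $Q_k$ are admissible, multiplication by $\chi_\Phi$
gives
\begin{equation}
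\delta\av\Phi=\Gamma_\Phi(0)\,\delta\av{x_k}
+(\Gamma_\Phi+\Gamma_\Phi')*\delta\av{x_k}-\Gamma_\Phi*\delta\av{Q_k}.
\end{equation}
Theorem~\ref{t:count}(c) therefore applies to any finite-dimensional space that
contains $x_k$ and $Q_k$ and satisfies its decay condition.

The optimal number of predictors, however, is one. Theorem~\ref{t:main} attains it,
but the forecasts in Eq.~\eqref{psi} depend on the whole lattice. We now show that the
optimal number is compatible with strict locality.

\subsection{Making predictions with local observables}

\begin{theorem}\label{t:local}
Fix $F$, $N$, constants $C,\gamma>0$, and a column $Z$ of polynomials in the variables
$x_j$ with $|j-k|\le r$. There are $n$ and $C'$, depending only on these data, with the
following property.

Let $D$ be arbitrary and let $\rho_0$ be any invariant probability measure of the
deterministic model \eqref{l96}. Let $G_1,\dots,G_N$ be continuous vector fields whose
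components are bounded by $C$ on the support of $\rho_0$. Suppose that
\begin{equation}\label{hyp}
|\Gamma_Z(t)|\le C\ee^{-\gamma t}\quad(t\ge0),\qquad
\sup_{t\ge0}|\Gamma_Z(t)v|\ge|v|/C\quad(v\in\R^N).
\end{equation}
Then there are real matrices $P_0,\dots,P_n$ such that the $N$ polynomials
\begin{equation}\label{poly}
\Psi=\sum_{j=0}^nP_jL^jZ
\end{equation}
form a universal predictor, with $\|H_\Phi\|\le C'\|\Gamma_\Phi\|_\W$. They involve only
the sites from $k-r-2n$ to $k+r+n$.
\end{theorem}

For the local forcing take $Z=x_k$ and $C\ge1$. The second condition in
Eq.~\eqref{hyp} is then automatic, and the only assumption is the decay of the
response of $x_k$ itself. For the two forcings of \cite{TL}, namely the local one and
the same vector multiplied by $-x_k$, one can take $Z=(x_k,x_k^2)^{\mathsf T}$. In that
case $\det\Gamma_Z(0)=-2\operatorname{Var}(x_k)$, so the second condition follows from
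a lower bound on the variance.

\begin{proof}
In Appendix~\ref{a:unif} we show that the first bound in Eq.~\eqref{hyp} implies
\begin{equation}\label{cauchy}
|\Gamma_Z^{(j)}(t)|\le C_1\,j!\,\tau^{-j}\,\ee^{-\gamma t/2}
\qquad(t\ge0,\ j\ge0),
\end{equation}
where $C_1$ and $\tau>0$ depend only on the fixed data. Let $\mathcal K$ be the set of
all smooth real matrix functions, of the same size as $\Gamma_Z$, that satisfy
Eq.~\eqref{cauchy} and the second condition in Eq.~\eqref{hyp}. This set does not depend
on $D$ or $\rho_0$. By the Arzel\`a--Ascoli theorem and dominated convergence, it is
compact for the metrisable topology of convergence of every derivative in $\W$.

Fix $\Gamma\in\mathcal K$. Let $\mathcal Y$ be the closure in $\W$ of the finite sums
$\sum_jP_j\Gamma^{(j)}$, where the $P_j$ are real matrices with $N$ rows. By
Eq.~\eqref{cauchy}, the Taylor series
\[
\Gamma^{(j)}(\cdot+u+s)=\sum_{i\ge0}\frac{s^i}{i!}\,\Gamma^{(i+j)}(\cdot+u)
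\]
converges in $\W$ for $u\ge0$ and $0\le s\le\tau/2$. Starting at $u=0$ and advancing in
steps of $\tau/2$, we find that $P\,\Gamma^{(j)}(\cdot+u)\in\mathcal Y$ for all $P$, $j$
and $u\ge0$. In particular the integrand in Eq.~\eqref{star} lies in $\mathcal Y$, and
so $\Gamma_*\in\mathcal Y$.

By Lemmas~\ref{l:pos} and~\ref{l:inv}, some finite sum $\sum_jP_j\Gamma^{(j)}$ has a
normalised susceptibility with an inverse $B$ over $\A$. By Lemma~\ref{l:inv}, the same
matrices $P_j$ work for all elements of a neighbourhood of $\Gamma$ in $\mathcal K$,
with inverses of norm at most $2\|B\|$. Finitely many such neighbourhoods cover
$\mathcal K$. Let $n$ be the largest degree that occurs, and let $C'$ be four times the
largest $\|B\|$.

Since $\Gamma_Z\in\mathcal K$ and $\Gamma_{L^jZ}=\Gamma_Z^{(j)}$, Lemma~\ref{l:inv}
applies to Eq.~\eqref{poly} with the matrices of a neighbourhood containing $\Gamma_Z$.
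Finally, each application of $L$ extends the range of a polynomial by at most two
sites to the left and one to the right.
\end{proof}

\subsection{Making predictions beyond the linear regime}

We now add noise of any intensity $\sigma>0$ to Eq.~\eqref{l96}, as in
Eq.~\eqref{sde}. The forcings $G_1,\dots,G_N$ are linearly independent constant
vectors, and $F$ and $D$ are arbitrary.

Put $V(x)=\exp\big(|x|^2/(16\sigma^2)\big)$. Our observables are the continuous
functions with $\|\varphi\|_V=\sup|\varphi|/V<\infty$, and for signed measures we use
the norm $\|\mu\|_*=\int V\,d|\mu|$. Let $\rho^e_t$ be the pullback measure, that is,
the limit as $t_0\to-\infty$ of the law at time $t$ of the forced process started from
$\rho_0$ at time $t_0$. For $\beta>0$, the past of a signal $u$ is measured by
\[
\|u\|_t=\operatorname*{ess\,sup}_{s\le t}\ \ee^{-\beta(t-s)}|u(s)| .
\]

\begin{theorem}\label{t:nonlin}
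The stochastic L96 model has a unique invariant probability measure. Every polynomial
is admissible and has an exponentially decaying Green function. The column $x$
distinguishes the forcings, and so does $x_k$ for the local forcing.

Let $Z$ be a column of polynomials that distinguishes the forcings, and let $\Psi$ be
a universal predictor of the form \eqref{psi}. There are $\epsilon,\beta,C>0$ such that
$\rho^e_t$ exists whenever $\|e\|_\infty\le\epsilon$. Moreover, let
\[
y^e(t)=\rho^e_t(\Psi)-\av\Psi_0,\qquad z^e=y^e+\dot y^e
\]
be the full nonlinear response of the predictor and its combination with its rate of
change. For any two such forcings $e,\tilde e$ and all $t$,
\begin{equation}\label{nl}
\|\rho^e_t-\rho^{\tilde e}_t\|_*+\|e-\tilde e\|_t\le C\,\|z^e-z^{\tilde e}\|_t .
\end{equation}
\end{theorem}

Thus the history of $N$ mean values up to time $t$ determines the whole statistical
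state at time $t$, with Lipschitz dependence on $z^e$ and exponentially fading memory.
The proof is given in Appendix~\ref{a:stoch}. It also provides a causal iteration whose
$n$-th step has error $O(\|e\|_\infty^{n+1})$, uniformly in time.

\section{Conclusions}\label{s:concl}

The non-causality measured by the predictability index belongs to the chosen
predictors and is never imposed by the system. For $N$ independent forcings, $N$
observables predict the linear response of every admissible observable exactly from
their own past, and no smaller number does. They depend on the spatial patterns of the
forcings but not on the time patterns. With one more predictor no careful design is
needed. In the L96 model the optimal number can be reached with local polynomials, and
in the presence of noise the prediction extends to forcings of small finite amplitude.

Some limitations remain. For the deterministic chaotic model, the decay in
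Eq.~\eqref{hyp} is an assumption, and we take Eq.~\eqref{green} as the definition of
the linear response, as is done in \cite{TL}. The range $n$ in
Theorem~\ref{t:local} comes from a compactness argument, and we give no numerical value
for it. The constants in Theorem~\ref{t:nonlin} may depend on $D$ and $\sigma$. All the
statements concern ensemble means. Finding the shortest universal polynomial at $F=8$,
and the ensemble size needed to use it, are natural next steps.

\appendix

\section{Generic Choice of $N+1$ Predictors}\label{a:gen}

We prove Theorem~\ref{t:count}(c). Let $\Theta$ be a column formed by a basis of
$\mathcal O$, of dimension $d$, and put $A=A_\Theta$. By hypothesis $A$ has rank $N$ on
$\HH$. The moment condition makes $A$ Lipschitz on bounded subsets of
$\HH\setminus\{\infty\}$.

Call $E\subset\HH$ \emph{negligible} if $E\setminus\{\infty\}$ has zero one-dimensional
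Hausdorff measure. The zero set of a nonzero element of $\A$ is negligible. Indeed, it
is countable in the open half-plane, and it has measure zero on the real axis by the
boundary uniqueness theorem for bounded analytic functions.

We need one observation. Let $E$ be bounded and negligible, and let
$u:E\to\mathbb C^d$ be Lipschitz with $\inf|u|>0$. Then, for almost every $c\in\R^d$,
\begin{equation}\label{slab}
c\cdot u(\omega)\ne0\qquad\text{for all }\omega\in E .
\end{equation}
To see this, cover $E$ by subsets of diameters $\delta_j$ with $\sum\delta_j$
arbitrarily small, and pick a point $\omega_j$ in each. If $c$ lies in a fixed ball and
$c\cdot u$ vanishes somewhere in the $j$-th subset, then
$|c\cdot u(\omega_j)|=O(\delta_j)$. The real or the imaginary part of $u(\omega_j)$ has
norm at least $\frac12\inf|u|$, so $c$ lies in a slab of width $O(\delta_j)$. The total
volume of these slabs within the ball is arbitrarily small.

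Given $c_1,\dots,c_i\in\R^d$, let $A_i$ be the matrix with rows
$c_j^{\mathsf T}A$. We choose the $c_j$ one at a time, each outside a null set, so that
for $i\le N$ the matrix $A_i$ has rank $i$ outside a negligible set $E_i$ and rank
$i-1$ on $E_i$. For $i=0$ this holds with $E_0$ empty.

Suppose it holds for some $i\le N$. Split $E_i\setminus\{\infty\}$ into countably many
bounded pieces, on each of which a fixed minor of order $i-1$ is bounded away from
zero. Since $i-1<N$, Cramer's rule gives on each piece a Lipschitz null vector
$v(\omega)$ of $A_i(\omega)$ with one coordinate equal to $1$. The function $u=Av$ is
Lipschitz and bounded away from zero. By Eq.~\eqref{slab}, for almost every $c_{i+1}$
the new row does not annihilate $v(\omega)$ at any point of the piece. The same holds
at the single point $\infty$, if it belongs to $E_i$. Hence $A_{i+1}$ has rank at least
$i$ everywhere on $\HH$.

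If $i<N$, we also apply this argument at one fixed point outside $E_i$. For almost
every $c_{i+1}$ the rank there becomes $i+1$. Some minor of order $i+1$ is then a
nonzero element of $\A$, and $E_{i+1}$ lies in its zero set. This continues the
induction. If $i=N$, we have shown that $A_{N+1}$ has rank $N$ everywhere.

The set of $(c_1,\dots,c_{N+1})$ with this last property is open, hence measurable, and
it has full measure by Fubini's theorem. \qed

\section{Bounds Independent of the Size of the Lattice}\label{a:unif}

\subsection{A uniform bound on the invariant measures}

We show that every invariant probability measure of Eq.~\eqref{l96} is supported in
the cube
\begin{equation}\label{cube}
|x_j|\le R:=16F^2+2|F| .
\end{equation}
The method of spatially weighted energies is standard for dissipative equations on
unbounded domains; see for example \cite{Zelik}.

Since $x\cdot Q(x)=0$, solutions exist for all real times and satisfy
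$\limsup_{t\to\infty}|x(t)|\le|F|\sqrt D$. By Poincar\'e recurrence, the support of an
invariant probability measure lies in the ball of this radius. The support is
invariant, so it consists of trajectories that are bounded on all of $\R$.

Take one of them, and let $\mu=\sup_{j,t}|x_j(t)|$, which we may assume positive. Fix a
site $i$, let $d(j,i)$ be the distance on the ring, and put
\[
\delta=\frac1{2\mu},\qquad w_j=(1+\delta)^{-d(j,i)},\qquad E=\sum_jw_jx_j^2 .
\]
Then $w=\sum_jw_j\le1+4\mu$ and $|w_j-w_{j+1}|\le\delta\min(w_j,w_{j+1})$. Summation by
parts gives
\[
\tfrac12\dot E=\sum_j(w_j-w_{j+1})\,x_{j-1}x_jx_{j+1}-E+F\sum_jw_jx_j .
\]
Using $|x_{j-1}x_jx_{j+1}|\le\mu(x_j^2+x_{j+1}^2)/2$, the first sum is at most
$\delta\mu E=E/2$. Hence
\[
\dot E\le-E+2|F|\sqrt{wE}\le-\tfrac12E+2F^2w .
\]
As $E$ is bounded on $\R$, this implies $E\le4F^2w$ at all times. Since $x_i^2\le E$
and $i$ is arbitrary, $\mu^2\le4F^2+16F^2\mu$. This gives Eq.~\eqref{cube}.

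\subsection{Analyticity of the Green function}

On the complex polydisc $\max_j|x_j|\le R+1$, the components of $f$ are bounded by
$b=2(R+1)^2+R+1+|F|$. The Jacobian of $f$ has norm at most $\lambda=4R+5$ as an operator
on $\ell^\infty$. Apply the holomorphic existence theorem at every real time. Each
trajectory in the support of $\rho_0$ then extends holomorphically to the strip
$|\operatorname{Im}\zeta|<\tau_0=1/b$, and stays in this polydisc.

Let $\xi_l(\zeta)$ solve the tangent equation with $\xi_l(0)=G_l(x)$. Gr\"onwall's
inequality along the segment from $0$ to $\zeta$ gives
$\|\xi_l(\zeta)\|_{\ell^\infty}\le C\ee^{\lambda|\zeta|}$. The $l$-th column of
$\Gamma_Z(\zeta)$ is $\av{\nabla Z(x(\zeta))\,\xi_l(\zeta)}_0$, and $Z$ is a fixed local
polynomial. So $\Gamma_Z$ is holomorphic in the strip, with
\begin{equation}\label{grow}
|\Gamma_Z(\zeta)|\le C_2\,\ee^{\lambda|\zeta|}.
\end{equation}
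Here and below the constants depend only on the data fixed in Theorem~\ref{t:local}.

For $t\ge\tau_0$, consider the upper and lower half-discs of radius $\tau_0/2$ centred
at $t$. On their diameter $|\Gamma_Z|\le C_3\ee^{-\gamma t}$ by Eq.~\eqref{hyp}, and on
their arcs $|\Gamma_Z|\le C_3\ee^{\lambda t}$ by Eq.~\eqref{grow}. Put
$\theta=\gamma/(2\gamma+2\lambda)$. Choose $\tau<\tau_0/2$ so small that the harmonic
measure of the arc is at most $\theta$ at all points within distance $\tau$ of the
centre. The two-constants theorem \cite{Rans}, applied to each entry, gives
\[
|\Gamma_Z(\zeta)|\le C_1\,\ee^{-\gamma(1-\theta)t+\lambda\theta t}
=C_1\,\ee^{-\gamma t/2}\qquad\text{for }|\zeta-t|\le\tau .
\]
For $0\le t\le\tau_0$ the same bound follows from Eq.~\eqref{grow} after enlarging
$C_1$. Cauchy's estimates now give Eq.~\eqref{cauchy}. \qed

\section{Response of the Stochastic Lorenz '96 Model}\label{a:stoch}

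We prove Theorem~\ref{t:nonlin}. The constants $C,c$ may change from line to line. Put
$a_0=1/(4\sigma^2)$ and $\eta=a_0/4$, so that $V=\ee^{\eta|x|^2}$.

\subsection{A gradient estimate}

Let $|e|\le1$ and let $L_e$ be the generator of the forced process. Its drift has
scalar product at most $-|x|^2/2+C$ with $x$. Hence, for $0<a\le a_0$,
\begin{equation}\label{lyap}
L_e\,\ee^{a|x|^2}\le\big(C-\tfrac a2|x|^2\big)\,\ee^{a|x|^2}.
\end{equation}
In particular the process does not explode. It\^o's formula, with the time-dependent
exponent $a\,\ee^{-(t-s)/2}$ for $0\le s\le t$, gives
\begin{equation}\label{mom}
\mathbb E_x\,\ee^{a|X_t|^2}\le \ee^{Ct}\exp\big(a\,\ee^{-t/2}|x|^2\big).
\end{equation}
Equation~\eqref{lyap} also gives $LV\le-V+C$, and the same inequality for $V^4$. The
noise is nondegenerate, so compact sets are small. By Harris' theorem \cite{MT} there
is a unique invariant probability measure $\rho_0$. It integrates $V^4$, and for some
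$\gamma>0$
\begin{equation}\label{harris}
\|S^t\varphi-\av\varphi_0\|_V\le C\ee^{-\gamma t}\|\varphi\|_V .
\end{equation}

We claim that
\begin{equation}\label{grad}
\|\nabla S^t\varphi\|_V+\|\nabla_GS^t\varphi\|_V\le\kappa(t)\|\varphi\|_V,\qquad
\kappa(t)=C(1+t^{-1/2})\,\ee^{-\gamma t}.
\end{equation}
Let first $t\le1$. The derivative $Y_s$ of the stochastic flow satisfies
$|Y_s|\le\exp\big(c\int_0^s|X_u|\,du\big)$. For any fixed $q>0$ we have
$qt|x|\le\frac12\eta t|x|^2+C_q$. Jensen's inequality and Eq.~\eqref{mom} therefore give
\begin{equation}\label{jac}
\mathbb E_x\exp\Big(q\int_0^t|X_u|\,du\Big)
\le\frac1t\int_0^t\mathbb E_x\,\ee^{qt|X_u|}\,du
\le C_q'\,\ee^{\eta t|x|^2/2}.
\end{equation}
The Bismut--Elworthy--Li formula \cite{EL} states that
\[
v\cdot\nabla S^t\varphi(x)=\frac1{\sigma t}\,
\mathbb E_x\Big[\varphi(X_t)\int_0^tY_sv\cdot dW_s\Big].
\]
To justify it here, multiply $Q$ by a smooth cutoff function of $|x|/n$ and truncate
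$\varphi$. The cutoff preserves $x\cdot Q=0$ and the bound $c|x|$ on the Jacobian, so
Eqs.~\eqref{mom} and~\eqref{jac} hold uniformly in $n$. They bound the fourth moments
of both factors in the expectation. We may thus pass to the limit, locally uniformly
in $x$.

The Cauchy--Schwarz inequality and the It\^o isometry now give
\[
|\nabla S^t\varphi(x)|\le C\,t^{-1/2}\|\varphi\|_V
\exp\big(\eta\,(\ee^{-t/2}+t/4)\,|x|^2\big).
\]
Since $\ee^{-t/2}+t/4\le1$ on $[0,1]$, this proves Eq.~\eqref{grad} for $t\le1$. For
$t>1$, apply the case $t=1$ to $S^{t-1}\varphi-\av\varphi_0$ and use
Eq.~\eqref{harris}.

For a polynomial $\Phi$ we have $S^t\Phi=\Phi+\int_0^tS^sL\Phi\,ds$. Since $\kappa$ is
integrable, we may differentiate and average, which gives
\begin{equation}\label{dynkin}
\Gamma_\Phi(t)=\av{\nabla_G\Phi}_0+\int_0^t\Gamma_{L\Phi}(s)\,ds,\qquad
|\Gamma_\Phi|+|\Gamma_\Phi'|\le C\kappa .
\end{equation}
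So $\Phi$ is admissible. The matrix $\Gamma_x(0)$ has columns $G_1,\dots,G_N$, and
$\Gamma_{x_k}(0)=1$ for the local forcing. This proves the first part of the theorem.

The predictor $\Psi$ is a finite combination of functions $S^uZ$ with $u>0$. It is
smooth by parabolic regularity. By Eq.~\eqref{grad} and $LS^uZ=S^uLZ$, the functions
$\Psi$, $\nabla\Psi$ and $L\Psi$ have finite $V$-norm. Thus Eq.~\eqref{dynkin} holds for
$\Psi$ too.

\subsection{The forced statistics}

Suppose first that $e$ vanishes in the distant past, and apply It\^o's formula to
$s\mapsto S^{t-s}\varphi(X_s)$. By Eqs.~\eqref{mom} and~\eqref{grad}, the stochastic
integral is a martingale on each interval that ends before $t$, and the limit $s\to t$
may be taken under the expectation. We obtain
\begin{equation}\label{duh}
(\rho^e_t-\rho_0)(\varphi)
=\int_{-\infty}^t\rho^e_s\big(\nabla_GS^{t-s}\varphi\big)\,e(s)\,ds .
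\end{equation}
Let $0<\beta<\gamma$ and $\bar\kappa=\int_0^\infty\kappa(t)\ee^{\beta t}dt$. Then
$\|\kappa*u\|_t\le\bar\kappa\|u\|_t$. Assume
$\|e\|_\infty,\|\tilde e\|_\infty\le\epsilon\le\min\{1,1/(2\bar\kappa)\}$.

By Eq.~\eqref{mom}, $\sup_{s\le t}\rho^e_s(V)$ is finite. Taking $\varphi=V$ in
Eq.~\eqref{duh} shows that it is at most $2\av V_0$. Subtracting Eq.~\eqref{duh} for the
two forcings, we find that $d(t)=\|\rho^e_t-\rho^{\tilde e}_t\|_*$ satisfies
\[
d\le\kappa*\big(\epsilon\,d+2\av V_0\,|e-\tilde e|\big).
\]
Consequently
\begin{equation}\label{lip}
\|\rho^e_t-\rho^{\tilde e}_t\|_*\le4\bar\kappa\av V_0\,\|e-\tilde e\|_t .
\end{equation}
For a general $e$ with $\|e\|_\infty\le\epsilon$, apply Eq.~\eqref{lip} to the
truncations $e\,\mathbf 1_{[t_0,\infty)}$. The corresponding measures form a Cauchy
family as $t_0\to-\infty$, uniformly for $t$ in compact sets. So the pullback measure
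exists, and Eqs.~\eqref{duh} and~\eqref{lip} pass to the limit.

\subsection{Causal inversion}

It\^o's formula for $\Psi$ gives
$\dot y^e=\rho^e_t(L\Psi)+\rho^e_t(\nabla_G\Psi)\,e(t)$ for almost every $t$. The
integrated form of this identity also passes to the pullback limit. Put
$\Xi=\Psi+L\Psi$. Using $\av{L\Psi}_0=0$ and Eq.~\eqref{duh} for $\Xi$, we obtain
\begin{equation}\label{z}
z^e=\mathsf a*e+\mathcal R^e,\qquad
\mathsf a=\Gamma_\Psi(0)\,\delta+\Gamma_\Psi+\Gamma_\Psi',
\end{equation}
where
\[
\mathcal R^e(t)=(\rho^e_t-\rho_0)(\nabla_G\Psi)\,e(t)
+\int_{-\infty}^t(\rho^e_s-\rho_0)\big(\nabla_GS^{t-s}\Xi\big)\,e(s)\,ds .
\]
Both terms are bilinear in $\rho^e-\rho_0$ and $e$. By Eq.~\eqref{lip},
$\|\rho^e_s-\rho_0\|_*\le C\epsilon$. Equations~\eqref{grad} and~\eqref{lip} then give
\begin{equation}\label{rem}
\|\mathcal R^e-\mathcal R^{\tilde e}\|_t\le C\epsilon\,\|e-\tilde e\|_t ,
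\end{equation}
with $C$ independent of $\epsilon$.

The transform of $\mathsf a$ is $A_\Psi$, which is invertible over $\A$ by
Theorem~\ref{t:count}(a) and Lemma~\ref{l:inv}. By Eq.~\eqref{dynkin} and dominated
convergence, $\|\ee^{\beta t}\mathsf a-\mathsf a\|\to0$ as $\beta\to0$. Fix $\beta$ so
small that $\ee^{\beta t}\mathsf a$ is invertible as well. Then $\mathsf a$ has a causal
convolution inverse $\mathsf b$ with $\|\ee^{\beta t}\mathsf b\|<\infty$, and
Eq.~\eqref{z} gives
\[
e-\tilde e=\mathsf b*(z^e-z^{\tilde e})
-\mathsf b*(\mathcal R^e-\mathcal R^{\tilde e}).
\]
For small $\epsilon$, Eq.~\eqref{rem} bounds the last term by
$\frac12\|e-\tilde e\|_t$. Hence $\|e-\tilde e\|_t\le C\|z^e-z^{\tilde e}\|_t$. Together
with Eq.~\eqref{lip}, this proves Eq.~\eqref{nl}. \qed

To compute the prediction, set $e^{(0)}=0$ and
$e^{(n+1)}=\mathsf b*\big(z^e-\mathcal R^{e^{(n)}}\big)$. Each iterate depends only on
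the past of $y^e$. If $\|e\|_\infty$ is small enough, induction using Eq.~\eqref{rem}
with $\epsilon=2\|e\|_\infty$ gives $\|e^{(n)}\|_\infty\le2\|e\|_\infty$ and
\[
\|e^{(n)}-e\|_\infty\le(C\|e\|_\infty)^n\,\|e\|_\infty .
\]
By Eq.~\eqref{lip}, the measure $\rho_t^{e^{(n)}}$ approximates $\rho^e_t$ to the same
order, uniformly in time.

\end{document}
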